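\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fj}{\mathfrak j}

\begin{document}

\title{Generic curve singularities with a singular branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study deformations of irreducible curve singularities in terms of algebraic restrictions of differential forms. J. Stevens conjectured that the general fibre over a component of the versal deformation of a reduced curve has only smooth branches. We show that this is false in every characteristic. We construct numerical semigroups $S$ such that every deformation of every branch with the semigroup $S$ is again a branch with the semigroup $S$. One can even arrange that all these deformations are trivial up to a prescribed order. The proof reduces the problem to linear algebra in the graded pieces of a space of algebraic restrictions, which we carry out for semigroups generated by random arithmetic progressions.
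\end{abstract}

\maketitle

\section{Introduction}

We study the question of how far a reduced curve singularity can be simplified by deforming it. The ground field $\K$ is algebraically closed, of any characteristic. A curve singularity is called {\bf generic} if it occurs as the general fibre over an irreducible component of the base of a versal deformation.

D. Mumford (\cite{M}) discovered that some curve singularities are not smoothable, so that singular generic curves exist. H. Pinkham (\cite{P}) and G.-M. Greuel (\cite{G}) found non-smoothable unions of lines through the origin. R.-O. Buchweitz gave the first non-smoothable monomial curve, with the semigroup $(13,\dots,18,20,22,23)$. These results do not say what the generic singularities look like.

In \cite{St} J. Stevens revisited the known examples and computed their deformations. Buchweitz' curve deforms into $13$ lines, and the simplest non-smoothable Gorenstein monomial curve of Torres' type also deforms into lines. He exhibited ten lines in $\K^6$ which have only equisingular deformations. This evidence led him to the following statement, formulated in characteristic zero.

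\begin{conj}[\cite{St}, Introduction]
All branches of a generic curve singularity are smooth.
\end{conj}

Equivalently, every singular branch can be removed by a deformation. In this paper we disprove the conjecture, by curves which cannot even be made reducible.

By a {\bf branch} we mean a subalgebra $R\subset\K[[t]]$ which contains $t^n\K[[t]]$ for some $n$. Its {\bf semigroup} is the set of orders of its non-zero elements. Let $(\Lambda,\fm)$ be a complete Noetherian local $\K$-algebra with residue field $\K$. A {\bf deformation} of $R$ over $\Lambda$ is a flat complete Noetherian local $\Lambda$-algebra $\cR$ with an isomorphism $\cR/\fm\cR\cong R$. We say that it has the {\bf constant semigroup} $S$ if it can be embedded in $\Lambda[[t]]$ as the set of all series
\begin{equation}\label{const}
\sum_{s\in S}c_sf_s,\qquad c_s\in\Lambda,
\end{equation}
for some fixed $f_s=t^s+O(t^{s+1})$. We then write $\fn=\cR\cap t\Lambda[[t]]$ for the ideal of the section $t=0$.

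\begin{thmm}\label{main}
For every integer $c\ge1$ there are infinitely many numerical semigroups $S\ne\N$ with the following properties. Let $\cR$ be any deformation, over any $\Lambda$, of any branch with the semigroup $S$. Then
\begin{enumerate}
\item $\cR$ has the constant semigroup $S$;
\item $\cR/\fn^c\cong\Lambda\otimes_\K(R_0/\fn_0^c)$, where $R_0=\K[[t^s:s\in S]]$ is the monomial curve and $\fn_0$ is its maximal ideal.
\end{enumerate}
In particular, over every component of the versal deformation of such a branch, the generic singularity is irreducible and singular, with the semigroup $S$.
\end{thmm}

Our method has a parallel in local symplectic algebra. The algebraic restriction of a form to a singular set (\cite{Zh}, \cite{DJZ}) can be non-zero although the form vanishes on all tangent spaces to the regular part. This explains the symplectic invariants of curves found by V. I. Arnold (\cite{A}). W. Domitrz (\cite{D}) showed that for a monomial curve these restrictions can be calculated one quasi-degree at a time, from the semigroup alone. The relations are given by the differentials of binomials. Normal forms are then obtained by removing terms in the order of their quasi-degrees, with the help of the vector fields $t^{s+1}d/dt$.

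We obtain normal forms in the same way, and state our criterion in terms of $1$-forms with coefficients in the dualizing module. A non-zero algebraic restriction of such a form whose pullback to the $t$-line vanishes will be called a {\bf ghost}. Ghosts are graded by a weight $\ell\in\Z$ (see Section \ref{alg}). Theorem \ref{main} follows from the next two results.

\begin{thmm}\label{normal}
Let $S$ be a numerical semigroup generated by a finite set $A$, and let $L\ge1$. Suppose that $S$ has no ghosts of weight $\ell<L$. Then every deformation $\cR$ of a branch with the semigroup $S$ has the constant semigroup $S$. The embedding in $\Lambda[[t]]$ can be chosen so that $\cR$ contains elements $x_a=t^a+O(t^{a+L})$ for all $a\in A$.
\end{thmm}

\begin{thmm}\label{exist}
For every integer $c\ge1$ there are finite sets $A\subset\N$, with $\gcd A=1$ and $\min A$ arbitrarily large, such that the semigroup generated by $A$ has no ghosts of weight $\ell<c\max A$ over any field.
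\end{thmm}

Theorem \ref{normal} is close to known results. The linear algebra behind ghosts is that of Buchweitz' formula for the graded pieces of $T^1$ of a monomial curve (\cite{B}). The relation between weights and equisingularity goes back to Pinkham (\cite{P}) and B. Teissier (\cite{T}). For finite schemes, the vanishing of negative tangents was used to produce generic singularities by A. Iarrobino and J. Emsalem (\cite{IE}) and by J. Jelisiejew (\cite{J}).

The main new step is Theorem \ref{exist}. It requires enough additive relations among the generators to force every additive function on $A$ to be linear. Rigidity of this kind is known for Freiman homomorphisms of random sets (\cite{F}, \cite{CG}). Here, however, each weight $\ell$ allows only some of the relations to be used, and all weights must be treated at once. Our construction does not rely on those papers.

Sections \ref{branches} and \ref{alg} contain the definitions. Theorems \ref{normal} and \ref{exist} are proved in Sections \ref{pf2} and \ref{pf3}. In Section \ref{generic} we deduce Theorem \ref{main} and give an application to Hilbert schemes of curves.

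\section{Quasi-homogeneity and constant semigroups}\label{branches}

We begin with notation. Let $S\ne\N$ be a numerical semigroup, $A$ a finite set of positive generators, $m=\min A$, and $F$ the largest integer not in $S$.

The variable $x_a$, $a\in A$, has weight $a$. Thus the monomial $x^u$, $u\in\N^A$, has the {\bf quasi-degree} $\sum u_aa$. A {\bf relation} of quasi-degree $d$ is a pair $(u,v)$ such that $x^u$ and $x^v$ both have quasi-degree $d$. The binomials $x^u-x^v$ span the ideal $I$ of the monomial curve $t\mapsto(t^a)_{a\in A}$.

For every $s\in S$ we fix a monomial $x^{(s)}$ of quasi-degree $s$. If $\phi$ is a function on $A$ with values in a $\K$-vector space, we write $\phi(u)=\sum u_a\phi(a)$.

\begin{prop}\label{basic}
Let $\cR\subset\Lambda[[t]]$ have the constant semigroup $S$, and put $\cR_h=\cR\cap t^h\Lambda[[t]]$.
\begin{enumerate}
\item The order of every non-zero element of $\cR$ belongs to $S$, and $\cR$ contains $t^{F+1}\Lambda[[t]]$. In \eqref{const} the $f_s$ may be replaced by any elements of $\cR$ of the form $t^s+O(t^{s+1})$.
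\item $\fn^j\subset\cR_j$ and $\cR_{j\max A}\subset\fn^j$ for all $j\geq 1$.
\item If $\Lambda\to\kappa$ is a homomorphism to a field, then the completion of $\cR\otimes_\Lambda\kappa$ along the section is a branch over $\kappa$ with the semigroup $S$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) holds because the system $(f_s)$ is unitriangular.

For (2), put $x_a=f_a$ and use the monomials $x^{(s)}$ in \eqref{const}. If $s\ge j\max A$ then $x^{(s)}$ has at least $j$ factors. Series of sufficiently large order lie in $x_m^j\cR$ by (1). This gives the second inclusion, and the first is obvious.

By (2) the completion in (3) is $\varprojlim(\cR/\cR_h)\otimes_\Lambda\kappa$. The module $\cR/\cR_h$ is a direct summand of $\Lambda[t]/(t^h)$, with the basis $f_s$, $s<h$. Hence the completion consists of the series \eqref{const} with coefficients in $\kappa$.
\end{proof}

\section{Algebraic restrictions with coefficients in the dualizing module}\label{alg}

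Following \cite{DJZ}, two polynomial $1$-forms on $\K^A$ have the same {\bf algebraic restriction} to the monomial curve if their difference is $\alpha+d\beta$, where $\beta$ and the coefficients of $\alpha$ lie in $I$. The algebraic restrictions form a graded module $\Omega$ over $\K[S]$, which is the module of K\"ahler differentials. The dualizing module $\omega$ of the curve has the basis $t^{-n}dt/t$, $n\in\Z\setminus S$.

For $\ell\in\Z$ let $W_\ell$ be the part of quasi-degree $-\ell$ of $\Omega\otimes_{\K[S]}\omega$, and let
$$A_\ell=\{a\in A: a+\ell\notin S\}.$$
A relation of quasi-degree $d$ is {\bf $\ell$-admissible} if $d+\ell\notin S$. Such a relation involves only generators from $A_\ell$.

\begin{prop}\label{pres}
The space $W_\ell$ is spanned by $\theta_a=[dx_a]\otimes t^{-a-\ell}dt/t$, $a\in A_\ell$. The linear dependences among the $\theta_a$ are spanned by $\sum(u_a-v_a)\theta_a=0$ for the $\ell$-admissible relations $(u,v)$.
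\end{prop}

\begin{proof}
The module $\Omega\otimes\omega$ is the quotient of $\bigoplus_a dx_a\otimes\omega$ by the elements $dH\otimes\eta$, where $H=x^u-x^v$ and $\eta\in\omega$. The part of quasi-degree $-\ell$ of the direct sum has the basis $\theta_a$, $a\in A_\ell$. If $H$ has quasi-degree $d$, then $dH=\sum(u_a-v_a)t^{d-a}dx_a$ along the curve. It contributes to this part only for $\eta$ proportional to $t^{-d-\ell}dt/t$, and this form lies in $\omega$ exactly when $d+\ell\notin S$.
\end{proof}

The pullback to the $t$-line sends $\theta_a$ to $a\,t^{-\ell}(dt/t)^2$.

\begin{defn}
A {\bf ghost} of weight $\ell$ is a non-zero element of $W_\ell$ with zero pullback.
\end{defn}

A function $\phi$ from $A_\ell$ to a $\K$-vector space $V$ is {\bf $\ell$-additive} if $\phi(u)=\phi(v)$ for all $\ell$-admissible relations. By Proposition \ref{pres} these functions are the linear maps $W_\ell\to V$. Thus we obtain the following criterion.

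\begin{prop}\label{crit}
There are no ghosts of weight $\ell$ if and only if every $\ell$-additive function $A_\ell\to\K$ has the form $\phi(a)=a\gamma$ with $\gamma\in\K$. In this case the same holds for functions with values in any $V$, with $\gamma\in V$.
\end{prop}

\begin{rem}
Let $\operatorname{char}\K=0$. By Buchweitz' formula (\cite{B}, see also \cite{St}), the kernel of the pullback on $W_\ell$ has the same dimension as $T^1(\K[S])_\ell$. If $S$ is symmetric, then $\omega$ is free, and the exterior derivative identifies this kernel with the space of algebraic restrictions of closed $2$-forms of quasi-degree $F-\ell$. This is the space studied in \cite{D}. We will not use these two facts.
\end{rem}

\section{The proof of Theorem \ref{normal}}\label{pf2}

We first remove the terms of non-positive weight, one infinitesimal extension of the base at a time.

\begin{lem}\label{step}
Suppose that $S$ has no ghosts of weight $\ell\le0$. Let $\Lambda$ be Artinian, let $\fj\subset\fm$ be an ideal with $\fm\fj=0$, and put $\Lambda'=\Lambda/\fj$. Let $\cR$ be a deformation of a branch over $\Lambda$. Suppose that $\cR'=\cR/\fj\cR$ is embedded in $\Lambda'[[t]]$ with the constant semigroup $S$, and choose $x'_a=t^a+O(t^{a+1})$ in $\cR'$ for $a\in A$.

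Then the embedding lifts to an embedding of $\cR$ in $\Lambda[[t]]$ with the constant semigroup $S$, and the $x_a'$ lift to elements $x_a=t^a+O(t^{a+1})$ of $\cR$.
\end{lem}

\begin{proof}
Choose arbitrary lifts $x_a\in\cR$. Every element of $\cR$ is a convergent series $\sum c_sx^{(s)}$ with $c_s\in\Lambda$, since this is true modulo $\fj$ and $\fj^2=0$.

Fix a lift $z$ of $x_m'$. By flatness it is a non-zero-divisor, so $\cR\subset\cQ=\cR[1/z]$. The ring $\cQ$ is complete for the topology defined by the subgroups $z^j\cR$, and $\cQ/\fj\cQ=\Lambda'((t))$. Lift $t$ to a unit of $\cQ$. Some power of this lift has the form $zr+\nu$ with $r\in\cR$ and $\nu^2=0$, so its powers tend to zero. We obtain a continuous homomorphism $\Lambda((t))\to\cQ$. It is an isomorphism modulo $\fj$, and $\cQ$ is flat over $\Lambda$, so it is an isomorphism.

Now $\cR\subset\Lambda((t))$. We can write
\begin{equation}\label{xa}
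x_a=y_a+\epsilon_a,\qquad y_a=t^a+O(t^{a+1}),\qquad \epsilon_a=\phi(a)t^{a+\ell}+O(t^{a+\ell+1}),
\end{equation}
where all coefficients of $\epsilon_a$ lie in $\fj$, and $\ell\le0$ does not depend on $a$. We will raise $\ell$ by one, without changing anything modulo $\fj$.

Let $(u,v)$ be a relation of quasi-degree $d$. Since $\fj^2=0$ and $y^u-y^v=O(t^{d+1})$, we have
\begin{equation}\label{binom}
x^u-x^v=(\phi(u)-\phi(v))t^{d+\ell}+O(t^{d+\ell+1}).
\end{equation}
Write $x^u-x^v=\sum c_sx^{(s)}$. As $x^{(s)}=O(t^{s+\ell})$, this series also converges in $\Lambda((t))$, and the terms with $s>d$ are $O(t^{d+\ell+1})$.

Modulo $\fj$ the left side is $O(t^{d+1})$ and $x^{(s)}=t^s+O(t^{s+1})$. Hence $c_s\in\fj$ for $s\le d$. For these $s$ we get $c_sx^{(s)}=c_st^s+O(t^{s+1})$. So $\sum_{s\le d}c_sx^{(s)}$ is zero or has its order in $S$. Comparing with \eqref{binom}, we see that $\phi(u)=\phi(v)$ whenever $d+\ell\notin S$. Thus $\phi$ is $\ell$-additive on $A_\ell$.

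By Proposition \ref{crit} there is $\gamma\in\fj$ such that $\psi(a)=\phi(a)-a\gamma$ vanishes on $A_\ell$. Compose the embedding with the automorphism
$$g\mapsto g-\gamma t^{\ell+1}\frac{dg}{dt}$$
of $\Lambda((t))$. This replaces $\phi$ by $\psi$ in \eqref{xa}. For $a\notin A_\ell$ we then replace $x_a$ by $x_a-\psi(a)x^{(a+\ell)}$. Now \eqref{xa} holds with $\ell+1$ in place of $\ell$.

After finitely many steps $x_a=t^a+O(t^{a+1})$ for all $a$. Then $\cR$ is the set of series \eqref{const} with $f_s=x^{(s)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
The branch $\cR/\fm\cR$ itself has the form \eqref{const} over $\K$. Apply Lemma \ref{step} successively to the rings $\Lambda/\fm^n$ and pass to the inverse limit. We obtain $\cR\subset\Lambda[[t]]$ with the constant semigroup $S$.

Suppose that $\cR$ contains elements $x_a=t^a+\phi(a)t^{a+\ell}+O(t^{a+\ell+1})$, $a\in A$, where $1\le\ell<L$ and $\phi(a)\in\Lambda$. Formula \eqref{binom} holds again. By Proposition \ref{basic}(1), $\phi$ is $\ell$-additive on $A_\ell$. So there is $\gamma\in\Lambda$ such that $\psi(a)=\phi(a)-a\gamma$ vanishes on $A_\ell$.

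Take $t+\gamma t^{\ell+1}$ as the new parameter, and for $a\notin A_\ell$ replace $x_a$ by $x_a-\psi(a)x^{(a+\ell)}$. This gives $x_a=t^a+O(t^{a+\ell+1})$. Induction on $\ell$ completes the proof.
\end{proof}

\section{The proof of Theorem \ref{exist}}\label{pf3}

The set $A$ will be a union of many independent random sets, called frames. Each frame has enough relations of its own to force an additive function to be linear. It is also linked by one relation to every other generator. We will show that, for any given weight, most of the frames have all these relations admissible.

Fix $c\ge1$ and put
$$k=2c+12,\qquad h=2k-2=k+2c+10,\qquad n=3(4k+1)(2h+1).$$
Let $q$ be a large integer, and put $N=q^{2k}$ and $M=kN$. All implied constants in this section depend only on $c$. Let $\mathcal P$ be the set of primes in $[q,2^{1/(2k)}q]$. By the prime number theorem $1/|\mathcal P|=O(\log q/q)$.

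\begin{defn}
A {\bf frame} is given by distinct primes $p_i\in\mathcal P$ and integers $0\le\nu_i<N$, indexed by $i\in\Z/2k$. Put $P=\prod p_i$ and $\delta_i=P/p_i$. The elements of the frame are
$$b(i,e)=M+\nu_i+\nu_{i+1}+e\delta_i,\qquad 0\le e\le4p_i.$$
Those with a fixed $i$ form the $i$-th {\bf block}. A {\bf random frame} is obtained by choosing the tuple $(p_i)$ and the numbers $\nu_i$ uniformly and independently.
\end{defn}

We have $N\le P\le2N$. So a frame has $O(q)$ elements, and they all lie in $[M,M+10N]\subset[M,2M]$. Since $\gcd(\delta_i)=1$, they generate the group $\Z$.

\begin{lem}\label{link}
For every integer $0\le a\le2M$ there are integers $0\le e_i\le4p_i$, depending only on $a$ and the primes $p_i$, such that $a=\sum(-1)^ie_i\delta_i$. The sums
$$\sigma(a)=\sum_{i\text{ even}}b(i,e_i),\qquad \tau(a)=\sum_{i\text{ odd}}b(i,e_i)$$
satisfy $\sigma(a)=a+\tau(a)$.
\end{lem}

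\begin{proof}
Choose $0\le e_i<p_i$ with $(-1)^ie_i\delta_i\equiv a\pmod{p_i}$. Then $a-\sum(-1)^ie_i\delta_i=jP$ for an integer $j$. Since $0\le a\le2kP$, we have $-k<j<3k$. Adding $p_i$ to $e_i$ changes the sum by $(-1)^iP$. Doing this at most three times for each $i$, we reach $j=0$. Finally, $M$ and all the $\nu_i$ cancel in $\sigma(a)-\tau(a)$.
\end{proof}

We fix such a choice of the $e_i$. The {\bf test sums} of a frame for $a$ are $\sigma(a)$ and all sums of two elements of the frame. Every test sum is at most $k(M+10N)=(k+10)M$.

\begin{lem}\label{one}
Let $Z\ni0$ be a semigroup generated by at most $n$ fixed frames. Let $\ell<2cM$ and $0\le a\le2M$ be integers such that $\ell\notin Z$ and $a+\ell\notin Z$. Let $B$ be a random frame. For $q$ large, the probability that some test sum $d$ of $B$ for $a$ satisfies
\begin{equation}\label{bad}
d+\ell=y+z,\qquad y\text{ a sum of elements of }B,\quad z\in Z,
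\end{equation}
is at most $1/q$.
\end{lem}

\begin{proof}
We regard $d$ and $y$ as formal sums of symbols $b(i,e)$; the sum $y$ may be empty. The {\bf type} of a formal sum is the vector $(r_i)$, where $r_i$ is the number of its summands in the $i$-th block. The coefficient of $\nu_i$ in the sum is $r_{i-1}+r_i$.

{\it Case 1: some $\nu_i$ has different coefficients in $d$ and $y$.} Fix the primes. If $d=\sigma(a)$, then $d+\ell<hM$. So $y$ and $z$ together have at most $h$ summands, and there are $O(q^h)$ pairs $(y,z)$. If $d$ has two summands, then $d+\ell<(2c+4)M$, and there are $O(q^{2c+6})=O(q^h)$ triples $(d,y,z)$.

For each triple, \eqref{bad} is a non-trivial affine equation in the $\nu_i$. It holds with probability at most $1/N$. So this case has probability $O(q^{h-2k})=O(q^{-2})$.

{\it Case 2: every $\nu_i$ has the same coefficient in $d$ and $y$.} Then the two types differ by an integer multiple of the vector $((-1)^i)$, and both have non-negative entries. If $d=\sigma(a)$, it follows that $y$ has the type of $\sigma(a)$ or of $\tau(a)$. If $d$ has two summands, it misses both an even and an odd block, so $y$ has the type of $d$.

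Thus in all cases $d=d'+a'$, where $a'\in\{0,a\}$ and $d'$ is a formal sum of the same type as $y$. This type misses at least $k$ blocks. Put
$$D=d'-y=z-\ell-a'.$$
The first expression is an integer combination of the $\delta_i$ of the occupied blocks. Hence $D$ is divisible by at least $k$ of the primes $p_i$. Also $|D|\le(k+10)M<q^{2k+1}$ for $q$ large. The second expression shows that $D\ne0$, because $\ell+a'\notin Z$.

Moreover $z<(2c+10)M$. Indeed, $y\ge kM$ if $d=\sigma(a)$, and $d\le4M$ otherwise. So $D$ belongs to a set of $O(q^{2c+10})=O(q^{k-2})$ non-zero integers which does not depend on $B$. Each of these integers with absolute value below $q^{2k+1}$ has at most $2k$ divisors in $\mathcal P$. The probability that $k$ of the $p_i$ divide it is therefore $O(|\mathcal P|^{-k})$. So this case has probability $O(q^{-2}\log^kq)$.
\end{proof}

Now let $B_1,\dots,B_n$ be independent random frames. Let $A$ be their union, as a set of integers, and let $S$ be the numerical semigroup generated by $A$. We say that $B_j$ is {\bf spoiled} for $(\ell,a)$ if $d+\ell\in S$ for some test sum $d$ of $B_j$ for $a$.

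\begin{lem}\label{many}
With probability $1-O(1/q)$ the following holds. For all integers $\ell<2cM$ and $0\le a\le2M$ with $\ell\notin S$ and $a+\ell\notin S$, fewer than $n/3$ frames are spoiled for $(\ell,a)$.
\end{lem}

\begin{proof}
If $\ell<-(k+10)M$, no frame is spoiled. So only $O(q^{4k})$ pairs $(\ell,a)$ have to be considered.

Suppose that the assertion fails for $(\ell,a)$. For each spoiled $B_j$, write one of the numbers $d+\ell\in S$ as a sum of at most $h$ elements of $A$. Assign each summand to a frame containing it, and draw an arrow from $j$ to each of the other frames used.

At most $h$ arrows leave any vertex. Hence every subgraph has a vertex of degree at most $2h$, and the graph can be properly coloured with $2h+1$ colours. As $n/3=(4k+1)(2h+1)$, there is a set $J$ of $4k+1$ spoiled indices with no arrows between them.

Let $Z_J\subset S$ be generated by the frames with indices outside $J$. Then $\ell\notin Z_J$ and $a+\ell\notin Z_J$, and \eqref{bad} holds with $Z=Z_J$ for every $B_j$, $j\in J$.

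For fixed $\ell$, $a$ and $J$, condition on the frames outside $J$. The frames inside $J$ remain independent. By Lemma \ref{one}, the event just described has probability at most $q^{-4k-1}$. Summing over $\ell$, $a$ and the boundedly many sets $J$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
For $q$ large choose frames which satisfy the conclusion of Lemma \ref{many}. We have $\gcd A=1$, $\min A\ge M$ and $c\max A\le2cM$. Let $\ell<2cM$, and let $\phi:A_\ell\to\K$ be $\ell$-additive. If $\ell\in S$, then $A_\ell$ is empty. So we assume that $\ell\notin S$.

Consider a frame $B_j$ which is not spoiled for $(\ell,0)$. All relations between two sums of two of its elements are $\ell$-admissible, and in particular $B_j\subset A_\ell$. The relations
\begin{align*}
b(i,e+1)+b(i,0)&=b(i,e)+b(i,1),\\
b(i,p_i)+b(i',0)&=b(i,0)+b(i',p_{i'})
\end{align*}
give $\phi(b(i,e))=\phi(b(i,0))+e\lambda_i$, where $\lambda_i\in\K$ and $p_i\lambda_i=p_{i'}\lambda_{i'}$. For $i\ne i'$ we multiply the last equality by the integer $P/(p_ip_{i'})$ and get $\delta_{i'}\lambda_i=\delta_i\lambda_{i'}$. Choose integers $\mu_i$ with $\sum\mu_i\delta_i=1$, and put $\gamma_j=\sum\mu_i\lambda_i$. Then $\lambda_i=\gamma_j\delta_i$ for all $i$.

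Put $\beta=\sum(-1)^i\phi(b(i,0))$. The relation $\sigma(0)=\tau(0)$ is $\ell$-admissible, and by Lemma \ref{link} it gives $\beta=0$.

Let $a\in A_\ell$, and suppose that $B_j$ is not spoiled for $(\ell,a)$ either. Then the relation $\sigma(a)=a+\tau(a)$ is $\ell$-admissible, and it gives
\begin{equation}\label{lin}
\phi(a)=\beta+\gamma_j\sum(-1)^ie_i\delta_i=\gamma_ja.
\end{equation}

The set $A_\ell$ contains a whole frame, so it contains an element $a_0$ which is non-zero in $\K$. For any $a\in A_\ell$, Lemma \ref{many} provides a frame which is spoiled for none of $(\ell,0)$, $(\ell,a_0)$, $(\ell,a)$. By \eqref{lin} we obtain $\phi(a)=a\,\phi(a_0)/a_0$. By Proposition \ref{crit} there are no ghosts of weight $\ell$.
\end{proof}

\section{Generic singularities with the semigroup $S$}\label{generic}

It remains to combine the two theorems.

\begin{proof}[Proof of Theorem \ref{main}]
Take $A$ as in Theorem \ref{exist}, with $\min A>1$, and let $S$ be the semigroup it generates. There are infinitely many such $S$, since $\min A$ can be arbitrarily large. Apply Theorem \ref{normal} with $L=c\max A$. This proves (1).

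The $\Lambda$-algebra $\cR/\cR_L$ is generated by the images of the $x_a$ in $\Lambda[t]/(t^L)$, and these images are the monomials $t^a$. Thus
$$\cR/\cR_L\cong\Lambda\otimes_\K R_0/(t^s:s\in S,\ s\ge L),$$
compatibly with the sections. By Proposition \ref{basic}(2) we have $\cR_L\subset\fn^c$, and likewise for $R_0$. This proves (2).

Now let $\cR$ be the miniversal deformation of the branch. Away from the section, $\cR$ coincides with $\Lambda[[t]]$, whose fibres over $\Lambda$ are geometrically regular. By Proposition \ref{basic}(3), the singularity of every geometric fibre at the section is a branch with the semigroup $S$. This applies in particular at the generic points of $\operatorname{Spec}\Lambda$.
\end{proof}

\begin{cor}
Let $S$ be as in Theorem \ref{main}. Let $X\subset\mathbb P^r$ be an integral rational curve whose only singularity is a branch with the semigroup $S$. Then, over every irreducible component of the Hilbert scheme through $[X]$, the geometric generic fibre is again an integral rational curve whose only singularity is a branch with the semigroup $S$.
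\end{cor}

\begin{proof}
Let $\Lambda$ be the completed local ring of the Hilbert scheme at $[X]$. The generic point of each component through $[X]$ is the image of a point of $\operatorname{Spec}\Lambda$. The completed local ring of the universal curve at the singular point of $X$ is a deformation over $\Lambda$. By Theorem \ref{main} and Proposition \ref{basic}(3), every geometric fibre over $\Lambda$ has a branch with the semigroup $S$ as one of its singular points.

Geometric integrality is open in flat proper families, so these fibres are integral. Their arithmetic genus is $|\N\setminus S|$, which equals the $\delta$-invariant of that point. Hence they are rational and have no other singular points.
\end{proof}

\subsection{Remarks on the rigidity problem}
It is an old problem whether a singular reduced curve can be rigid, and Theorem \ref{main} does not settle it. Singular monomial curves are never rigid (\cite{B}), so our semigroups do have ghosts, of large positive weight. Part (2) shows, however, that there is no fixed order $c$ at which every singular curve has a visibly non-trivial deformation.

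The semigroups we construct are very large, and we have not tried to minimize them. We do not know whether a symmetric semigroup can be free of ghosts of negative weight. Such a semigroup would give a Gorenstein counterexample to Stevens' conjecture.

\end{document}
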